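\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lf}{\preceq_f}
\newcommand{\lr}{\preceq_r}
\newcommand{\lad}[1]{\langle #1\rangle}

\title[Equivalence of reducible shifts]{Finite equivalence and almost conjugacy of reducible shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Irreducible shifts of finite type were classified up to finite equivalence by Parry, up to almost conjugacy by Adler and Marcus, and up to right-closing finite equivalence by Boyle, Marcus and Trow. We solve these three classification problems without assuming irreducibility. Two sofic shifts are finitely equivalent exactly when their numbers of words of length $n$ agree up to a bounded factor. For right-closing finite equivalence, a complete invariant is a finite set of words whose letters are the invariants of Boyle, Marcus and Trow. For almost conjugacy of shifts of finite type, taken with respect to the components of maximal entropy, it is the entropy together with a finite partially ordered set and an automorphism of that set.
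\end{abstract}

\maketitle

\section{Introduction}

Two shift spaces are finitely equivalent if they are finite-to-one factors of a common shift of finite type. Parry proved in 1977 that entropy is a complete invariant for finite equivalence of irreducible sofic shifts \cite{Par}. There are two classical refinements of his theorem. When the factor maps are required to be one-to-one almost everywhere, the relation is called almost conjugacy, and Adler and Marcus, extending \cite{AGW}, showed that irreducible shifts of finite type are classified by entropy and period \cite{AM}. When both maps are required to be right-closing, Boyle, Marcus and Trow showed that the invariants are the entropy and an ideal class \cite{BMT}. The book \cite{LM} gives an account of this theory.

All three theorems fail for reducible shifts, because finite-to-one maps retain some information about the orbits which pass from one irreducible component to another. For other relations the effect of these orbits has been studied closely. They are responsible for the first counterexample to Williams' conjecture \cite{KR}, and they enter Huang's classification up to flow equivalence (see \cite{Boy}). Recently Ceccherini-Silberstein, Coornaert and Salo used the ordering of the components to characterise the surjunctive shifts of finite type \cite{CCS}. As far as we know, however, the classification of reducible shifts has remained open for each of the three relations above.

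In this paper we find complete invariants for all three. The simplest answer is for finite equivalence. A sofic shift has on the order of $n^{d-1}\rho^n$ words of length $n$, where $\log\rho$ is the entropy and $d$ is a positive integer, and Theorem~\ref{thm:finite} says that the pair $(\rho,d)$ is a complete invariant. Thus exactly one integer has to be added to Parry's invariant.

Right-closing maps see much more. Under such a map a component can absorb components of smaller entropy which come before it, but not those which come after it. The obstruction comes from Perron--Frobenius theory, and is established in \S\ref{sec:comp}. In \S\ref{sec:ladders} we construct the maps which do the absorbing, and show that the way in which consecutive components are joined is irrelevant. Together these results give Theorem~\ref{thm:closing} and the complete invariant of Corollary~\ref{cor:words}, whose range we also determine.

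For almost conjugacy we ask that the maps be one-to-one over the typical points of every component of maximal entropy. Each such component can then be used only once in a common extension, so a different construction is needed. We give it in \S\ref{sec:almost}, where Theorem~\ref{thm:almost} identifies the invariant as an ordering of the cyclic classes of these components. The examples in \S\ref{sec:exs} separate the three relations, and in \S\ref{sec:remarks} we compare the costs of deciding them.

\section{Background}

\subsection{Graphs and their components}
Our graphs $E=(E^0,E^1,i,t)$ are finite and nonempty, and unless we say otherwise every vertex emits and receives an edge. As in \cite{LM}, $ef$ is a path when $t(e)=i(f)$. We write $E^n$ for the set of paths of length $n$, and $(X_E,\sigma)$ for the shift on the bi-infinite paths. The entry $A_E(v,w)$ of the vertex matrix counts the edges from $v$ to $w$, and $\rho(E)$ is the spectral radius of $A_E$.

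A \emph{component} of $E$ is a maximal strongly connected subgraph with at least one edge, and an edge which lies in no component is a \emph{transit edge}. A path uses each transit edge at most once, so each tail of a point of $X_E$ eventually lies in a component. For distinct components we write $C<D$ if there is a path from $C$ to $D$, and a \emph{chain} is a sequence $C_1<\dots<C_m$ with $m\geq1$. A component $C$ is \emph{critical} if $\rho(C)=\rho(E)$, and $d(E)$ is the greatest length of a chain of critical components. (By a theorem of Rothblum \cite{Rot}, $d(E)$ is the size of the largest Jordan block of $A_E$ at $\rho(E)$.) The $X_C$ are the maximal irreducible subshifts of $X_E$, and conjugacies preserve them and their order.

We write $a_n\asymp b_n$ if $a_n=O(b_n)$ and $b_n=O(a_n)$. If $C$ is strongly connected with period $p$, then $C^0$ splits into $p$ \emph{cyclic classes}, which every path visits in turn. We use the following facts from \cite[Chapter~4]{LM}. The number of paths of length $n$ starting at a given vertex is $\asymp\rho(C)^n$. So is the number joining two given vertices in the same cyclic class, as $n\to\infty$ through multiples of $p$. Every proper subshift of $X_C$ has entropy less than $\log\rho(C)$. The next estimate is also well known.

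\begin{lem}\label{lem:growth}
For every graph $E$ we have $|E^n|\asymp n^{d(E)-1}\rho(E)^n$.
\end{lem}

\begin{proof}
Write $d=d(E)$ and $\rho=\rho(E)$. There are finitely many possibilities for the transit edges of a path and for the chain $C_1<\dots<C_m$ which it meets. For each of them, the number of paths of length $n$ is at most a constant times $\sum\prod_j\rho(C_j)^{n_j}$, where the $n_j\geq0$ have a prescribed sum which is at most $n$. At most $d$ of the $C_j$ are critical, and summing geometric series over the other indices gives the upper bound.

For the lower bound, take a chain of $d$ critical components, vertices $v_j\in C_j$, and a fixed path from $v_1$ through $v_2,\dots,v_d$. At each $v_j$ with $j<d$ insert a closed path with length between $n/4d$ and $n/2d$, and finish with a path in $C_d$ which brings the length to $n$. The positions of the transit edges determine the inserted lengths, so different choices give different paths. The number of choices is at least a constant times $n^{d-1}\rho^n$.
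\end{proof}

\subsection{Codes}
A \emph{code} is a continuous shift-commuting map between nonempty subshifts. Given finitely many codes on a shift of finite type, we can pass to a higher block presentation and assume that they are one-block codes on some $X_G$. A one-block code from $X_G$ to $X_E$ is induced by a graph homomorphism, which we denote by the same letter.

A code is \emph{right-closing} if it never identifies two distinct left-asymptotic points. By compactness, a right-closing one-block code on $X_G$ has a \emph{delay} $N\geq 1$: two paths of length $N+1$ with the same initial vertex and the same image have the same first edge. Such a code therefore satisfies condition \eqref{it:bounded} below.

\begin{lem}\label{lem:fto}
Suppose that $\phi$ is a one-block code on $X_G$. Then the following are equivalent:
\begin{enumerate}
\item\label{it:fto} $\phi$ is finite-to-one;
\item\label{it:bounded} the number of paths with a given image is bounded;
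\item\label{it:periodic} $\phi$ is finite-to-one on $X_D$ for every component $D$, and no point which uses a transit edge has a periodic image.
\end{enumerate}
\end{lem}

\begin{proof}
It is clear that \eqref{it:bounded} implies \eqref{it:fto}. If $y$ uses a transit edge and $\phi(y)$ has period $n$, then the points $\sigma^{kn}(y)$ are distinct and have the same image, so \eqref{it:fto} implies \eqref{it:periodic}.

Suppose that \eqref{it:bounded} fails. After passing to the two-block presentation, we may assume that $G$ has no parallel edges, and view it as an automaton in which all states are initial and final. The criterion of Weber and Seidl for unbounded ambiguity \cite{WS} says that there are vertices $v\neq w$ and three paths, from $v$ to $v$, from $v$ to $w$ and from $w$ to $w$, with the same image $u$. So the periodic point $u^\infty$ has infinitely many preimages which pass from $v$ to $w$. If $v$ and $w$ lie in one component $D$, these preimages belong to $X_D$, and otherwise they use a transit edge. In both cases \eqref{it:periodic} fails.
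\end{proof}

Let $p_X(n)$ be the number of words of length $n$ in a subshift $X$. Lemma~\ref{lem:fto} shows that a finite-to-one code $\phi$ on a shift of finite type $W$ satisfies
\begin{equation}\label{eq:words}
p_W(n)\asymp p_{\phi(W)}(n).
\end{equation}
In particular, if $C$ and $D$ are strongly connected and $\phi:X_D\to X_C$ is finite-to-one, then
\begin{equation}\label{eq:onto}
\rho(D)\leq\rho(C),\quad\text{with equality if and only if $\phi$ is surjective.}
\end{equation}

\subsection{The equivalence relations}
For sofic shifts $X$ and $Y$, we write $X\lf Y$ if there are a shift of finite type $W$ and finite-to-one codes $W\to X$ and $W\to Y$, of which the first is surjective. We write $X\lr Y$ if both codes can be chosen right-closing. Statements involving the plain symbol $\preceq$ apply to both relations.

Both relations are transitive. Indeed, given codes $\psi:W_1\to Y$ and $\phi:W_2\to Y$ with $\phi$ surjective, the fibre product $\{(y,z):\psi(y)=\phi(z)\}$ is a shift of finite type which projects onto $W_1$, and its two projections are finite-to-one or right-closing when $\phi$ and $\psi$ are. By taking disjoint unions of extensions, we see that a finite union of shifts $X_j\preceq Y$ is again $\preceq Y$. For the same reason, $X\preceq Y$ and $Y\preceq X$ hold together exactly when there is a single $W$ for which both codes are surjective. We then call $X$ and $Y$ \emph{finitely equivalent} or \emph{right-closing equivalent}, respectively. Every sofic shift has a right-resolving presentation \cite[\S3.3]{LM}, and so is right-closing equivalent to some $X_E$.

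The \emph{type} of a strongly connected graph $C$ is the right-closing equivalence class of $X_C$. By \cite{BMT} (see also \cite[Chapter~12]{LM}), it amounts to the number $\rho=\rho(C)$ and the class of the $\ZZ[1/\rho]$-ideal generated by the entries of a right Perron--Frobenius eigenvector of $A_C$. We need this description only in the last two sections.

A point of $X_C$ is \emph{doubly transitive} if every path in $C$ occurs in it infinitely often on each side. We shall use the following two theorems (see also \cite[\S8.3 and \S9.3]{LM}).

\begin{thm}\label{thm:classical}
Suppose that $C$ and $C'$ are strongly connected and $\rho(C)=\rho(C')$.
\begin{enumerate}
\item\label{it:parry} \textup{(Parry \cite{Par})} The shifts $X_C$ and $X_{C'}$ are finitely equivalent.
\item\label{it:am} \textup{(Adler and Marcus \cite{AM})} If $C$ and $C'$ have the same period, then there are a strongly connected graph $D$ and finite-to-one codes of $X_D$ onto $X_C$ and $X_{C'}$ under which every doubly transitive point has exactly one preimage.
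\end{enumerate}
\end{thm}

\section{Codes and components}\label{sec:comp}

A code maps each component into a component and respects the order. Our invariants rest on two further observations. The first is that chains can be lifted.

\begin{prop}\label{prop:lift}
Suppose that $\phi:X_G\to X_E$ is a surjective code and that $C_1<\dots<C_m$ is a chain in $E$. Then there is a chain $D_1<\dots<D_m$ in $G$ such that $\phi(X_{D_j})=X_{C_j}$ for all $j$.
\end{prop}

\begin{proof}
We may assume that $\phi$ is a homomorphism. For each $j$, choose a closed path $u_j$ of positive length in $C_j$ which occurs in none of the subshifts $\phi(X_D)$ that are properly contained in $X_{C_j}$. This is possible because $G$ has finitely many components $D$ and $C_j$ is strongly connected. Take $N>|G^1|$, choose a point of $X_E$ containing $u_1^N,\dots,u_m^N$ in this order, and lift it to $X_G$.

The lift has fewer than $N$ transit edges, so for each $j$ some copy of $u_j$ is the image of a path in a component $D_j$. Then $\phi(D_j)\subset C_j$, and the choice of $u_j$ gives $\phi(X_{D_j})=X_{C_j}$. The $D_j$ are distinct, and the lift visits them in order.
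\end{proof}

The second observation is what distinguishes right-closing codes from other finite-to-one codes. To prove it we restrict a subinvariant vector to a component and examine an edge leaving that component, as in \cite[Lemma~3.2]{aHLRS}. For right-resolving maps between strongly connected graphs the corresponding fact is in \cite[\S8.2]{LM}.

\begin{prop}\label{prop:exit}
Suppose that $\psi:X_G\to X_F$ is right-closing, that $D<D'$ are components of $G$, and that $\psi$ maps both $X_D$ and $X_{D'}$ into $X_C$ for one component $C$ of $F$. Then $\rho(D)<\rho(C)$.
\end{prop}

\begin{proof}
We may assume that $\psi$ is a homomorphism with delay $N$. Let $H$ be the set of edges of $G$ which are mapped into $C$. It contains the edges of $D$ and $D'$, and those of every path from $D$ to $D'$. For $w\in G^0$, let $U_n(w)$ be the set of images of the paths of length $n$ which start at $w$ and have all their edges in $H$. Choose a strictly positive vector $r$ with $A_Cr=\rho(C)r$, and put
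\[
m_w:=\sum_{u\in U_N(w)}r_{t(u)}.
\]
Consider the pairs $(e,u)$ with $e\in H$, $i(e)=w$ and $u\in U_N(t(e))$. Since $\psi$ has delay $N$, the map $(e,u)\mapsto\psi(e)u$ is an injection of this set into $U_{N+1}(w)$. Every element of $U_{N+1}(w)$ is an element of $U_N(w)$ followed by an edge of $C$. Hence
\begin{equation}\label{eq:subinv}
\sum_{e\in H,\ i(e)=w}m_{t(e)}\leq\sum_{u\in U_N(w)}(A_Cr)_{t(u)}=\rho(C)m_w.
\end{equation}

We have $m_w>0$ for every vertex $w$ on a path from $D$ to $D'$. Such a path contains an edge $e_0\notin D^1$ with $i(e_0)\in D^0$. Discarding the edges outside $D$ from \eqref{eq:subinv} gives $A_D(m|_{D^0})\leq\rho(C)m|_{D^0}$, with strict inequality at $i(e_0)$. Multiplying by a strictly positive left eigenvector of $A_D$ gives $\rho(D)<\rho(C)$.
\end{proof}

\section{Ladders}\label{sec:ladders}

Suppose that $C_1,\dots,C_m$ are strongly connected graphs. A \emph{ladder} on them is obtained from their disjoint union by adding, for each $j<m$, a path $\tau_j$ of positive length from a vertex of $C_j$ to a vertex of $C_{j+1}$. Here and below, an added path has new edges and new interior vertices. We call the $\tau_j$ the \emph{links}, and write $\lad{C_1,\dots,C_m}$ for the edge shift of such a ladder. Part~\eqref{it:embed} of the next result shows that the choice of links does not matter.

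\begin{prop}\label{prop:ladder}
Suppose that $E$ is a graph and $Y$ is a sofic shift.
\begin{enumerate}
\item\label{it:embed} If $L$ is a ladder on a chain in $E$, then $X_L\lr X_E$. In particular, all ladders on a given sequence are right-closing equivalent, and a ladder on a subsequence is $\lr$ a ladder on the whole sequence.
\item\label{it:cover} We have $X_E\preceq Y$ if and only if $\lad{C_1,\dots,C_m}\preceq Y$ for every chain $C_1<\dots<C_m$ in $E$.
\item\label{it:replace} If $C_j$ and $C_j'$ are strongly connected and $X_{C_j}\preceq X_{C'_j}\preceq X_{C_j}$ for each $j$, then $\lad{C_1,\dots,C_m}\preceq\lad{C'_1,\dots,C'_m}$.
\item\label{it:absorb} If $\rho(B)<\rho(C)$, then $\lad{\dots,B,C,\dots}\lr\lad{\dots,C,\dots}$ and $\lad{\dots,C,B,\dots}\lf\lad{\dots,C,\dots}$, where the other terms are unchanged.
\end{enumerate}
\end{prop}

Part~\eqref{it:absorb} uses ordinary block coding, which we express as follows. Suppose that $B$ is strongly connected, $V$ is a cyclic class of $B$, and $M$ is a multiple of the period. Start with the vertices in $V$, which we call \emph{nodes}, and for each $\beta\in B^M$ with $i(\beta)\in V$ add a path of length $M$ from $i(\beta)$ to $t(\beta)$. We call these paths \emph{blocks}, and the resulting strongly connected graph a \emph{block graph} $B[M]$. Left-asymptotic points of $X_{B[M]}$ visit nodes at the same times. So a homomorphism on $B[M]$ which gives different blocks different images is right-closing. In particular the obvious map of $X_{B[M]}$ onto $X_B$ is right-closing, and $B[M]$ has the same type as $B$.

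\begin{lem}\label{lem:links}
Suppose that $L$ is a ladder on $D_1,\dots,D_m$ and that $\psi:L\to F$ is a homomorphism which is right-closing on each $X_{D_j}$. Suppose that for each $j<m$, either
\begin{itemize}
\item[(i)] $\psi(\tau_j)$ contains a transit edge of $F$; or
\item[(ii)] $D_j$ is a block graph, $\tau_j$ starts at a node and has the same length as the blocks, and $\psi(\tau_j)$ is not the image of a block.
\end{itemize}
Then $\psi$ is right-closing. If $\psi$ is only assumed to be finite-to-one on each $X_{D_j}$, and \textup{(i)} holds for all $j$, then $\psi$ is finite-to-one.
\end{lem}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:fto}, because periodic points use no transit edges. For the first, suppose that $\psi(y)=\psi(y')$, and that $y$ and $y'$ agree up to a time at which they are at a vertex of $D_j$. If neither leaves $D_j$, we can replace their common past by a past in $D_j$, and deduce that $y=y'$ because $\psi$ is right-closing on $X_{D_j}$.

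Otherwise we may suppose that $y$ starts along $\tau_j$ at time $n$, and that $y'$ has not done so earlier. We claim that $y'$ also starts along $\tau_j$ at time $n$. In case (i), $\psi(y')$ contains the given transit edge at some time $\geq n$, so $y'$ cannot stay in $D_j$ and must traverse $\tau_j$. That edge occurs only once in $\psi(y')$, so $y$ and $y'$ traverse $\tau_j$ simultaneously. In case (ii), $y'$ is at a node at time $n$, and so continues along a block or along $\tau_j$; the hypothesis excludes a block. This proves the claim.

Now give the segments of $y$ and $y'$ in $D_j$ a common past and a common future in $D_j$. As before, we find that these segments are equal. So $y$ and $y'$ agree until they reach $D_{j+1}$, and repeating the argument gives $y=y'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
\eqref{it:embed} We first observe that the lengths of the links do not affect the conjugacy class of $X_L$. Indeed, suppose that $L'$ is obtained by inserting an extra edge $e$ at the end of $\tau_j$. Then
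\[
\gamma(y)_n:=\begin{cases}
y_n&\text{if $y_n$ lies on or before $\tau_j$ in $L$}\\
e&\text{if $y_{n-1}$ is the last edge of $\tau_j$}\\
y_{n-1}&\text{if $y_{n-1}$ lies after $\tau_j$ in $L$}
\end{cases}
\]
defines a bijective code $\gamma:X_L\to X_{L'}$. So we may choose paths $\mu_j$ in $E$ from $i(\tau_j)$ to $t(\tau_j)$, and assume that $\tau_j$ and $\mu_j$ have equal length. Each $\mu_j$ contains a transit edge. By Lemma~\ref{lem:links}, the homomorphism which is the identity on each component and sends $\tau_j$ to $\mu_j$ is right-closing.

\eqref{it:cover} The transit edges used by a point of $X_E$, together with the components whose vertices it visits, form a subgraph of $E$ which is a ladder on a chain. So $X_E$ is a finite union of the edge shifts of such ladders. This gives one implication, and \eqref{it:embed} gives the other.

\eqref{it:replace} For each $j$, take a common extension of $X_{C_j}$ and $X_{C_j'}$ for which both codes are homomorphisms of the required kind, and let $D_j$ be a critical component of it. By \eqref{eq:words} and \eqref{eq:onto}, $X_{D_j}$ maps onto both shifts. Fix a ladder $L$ on the $C_j$. There are finitely many ladders $K$ on the $D_j$ whose links have the same lengths as those of $L$ and have endpoints lying over those of $L$. Each $K$ maps to $L$ and to a ladder on the $C_j'$, and Lemma~\ref{lem:links} applies to both maps. Every finite or infinite path in $C_j$ lifts to $D_j$, so every point of $X_L$ lifts to one of the $X_K$. The result now follows from \eqref{it:embed}.

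\eqref{it:absorb} Fix $c\in C^0$. Choose a multiple $M$ of the periods of $B$ and $C$ such that there are more than $|B^M|$ closed paths of length $M$ at $c$. By \eqref{it:replace} we may replace $B$ by $B[M]$, and by \eqref{it:embed} we may assume that the link from $B[M]$ to $C$ has length $M$ and runs from a node to $c$. Send this link and the blocks to distinct closed paths at $c$, and leave the rest of the ladder alone. This defines a homomorphism to a ladder on the sequence with $B$ omitted. The chosen link satisfies (ii) of Lemma~\ref{lem:links} and the others satisfy (i), so the homomorphism is right-closing. Reversing all edges gives the second assertion.
\end{proof}

\section{Finite equivalence and right-closing equivalence}\label{sec:main}

We can now prove the first two classification theorems. In each case we describe the relation $\preceq$ itself.

\begin{thm}\label{thm:finite}
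Suppose that $X$ and $Y$ are sofic shifts. Then $X\lf Y$ if and only if $p_X(n)=O(p_Y(n))$. Hence $X$ and $Y$ are finitely equivalent if and only if $p_X(n)\asymp p_Y(n)$. In particular, $X_E$ and $X_F$ are finitely equivalent if and only if $\rho(E)=\rho(F)$ and $d(E)=d(F)$.
\end{thm}

\begin{proof}
If $X\lf Y$, then $p_X(n)=O(p_Y(n))$ by \eqref{eq:words}. For the converse, we may replace $X$ and $Y$ by equivalent edge shifts $X_E$ and $X_F$. By Lemma~\ref{lem:growth}, either $\rho(E)<\rho(F)$, or $\rho(E)=\rho(F)$ and $d(E)\leq d(F)$.

By Proposition~\ref{prop:ladder}\eqref{it:cover}, it suffices to show that $\lad{C_1,\dots,C_m}\lf X_F$ for each chain in $E$. If no term has spectral radius $\rho(F)$, we use Proposition~\ref{prop:ladder}\eqref{it:embed} to append a copy of a critical component of $F$. Now the number $k$ of terms with spectral radius $\rho(F)$ satisfies $1\leq k\leq d(F)$, and the other terms have smaller spectral radius. We delete those other terms one at a time using Proposition~\ref{prop:ladder}\eqref{it:absorb}. By Theorem~\ref{thm:classical}\eqref{it:parry} and Proposition~\ref{prop:ladder}\eqref{it:replace}, we can replace the remaining terms by a chain of $k$ critical components of $F$. Proposition~\ref{prop:ladder}\eqref{it:embed} finishes the proof.
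\end{proof}

For right-closing codes we need to compare whole chains. Suppose that $u=(C_1,\dots,C_m)$ and $v=(C'_1,\dots,C'_n)$ are sequences of strongly connected graphs. We say that $v$ \emph{dominates} $u$ if there is a nondecreasing function $f:\{1,\dots,m\}\to\{1,\dots,n\}$ such that, for each $j$, either
\begin{itemize}
\item $\rho(C_j)<\rho(C'_{f(j)})$; or
\item $C_j$ and $C'_{f(j)}$ have the same type, and $j$ is the largest element of $f^{-1}(f(j))$.
\end{itemize}
In the second case we call $j$ \emph{tight}.

\begin{thm}\label{thm:closing}
Suppose that $E$ and $F$ are graphs. Then $X_E\lr X_F$ if and only if every chain in $E$ is dominated by a chain in $F$.
\end{thm}

\begin{proof}
Suppose that $\phi:X_G\to X_E$ and $\psi:X_G\to X_F$ are right-closing, with $\phi$ surjective, and that $C_1<\dots<C_m$ is a chain in $E$. Lift it to a chain $D_1<\dots<D_m$ using Proposition~\ref{prop:lift}; then $D_j$ has the same type as $C_j$. The components of $F$ into which $\psi$ maps the $X_{D_j}$ form a chain $C'_1<\dots<C'_n$, and $\psi(X_{D_j})\subset X_{C'_{f(j)}}$ for a nondecreasing function $f$. By \eqref{eq:onto} we have $\rho(C_j)\leq\rho(C'_{f(j)})$. If equality holds, then $\psi$ maps $X_{D_j}$ onto $X_{C'_{f(j)}}$, so the types agree, and Proposition~\ref{prop:exit} shows that no larger index has the same image under $f$. Thus $(C'_k)$ dominates $(C_j)$.

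For the converse, parts \eqref{it:embed} and \eqref{it:cover} of Proposition~\ref{prop:ladder} reduce us to showing that $\lad{u}\lr\lad{v}$ when $v$ dominates $u$. For each $k$ in the range of $f$, let $j$ be the largest element of $f^{-1}(k)$. If $j$ is tight, replace $C_j$ by $C'_k$, using part~\eqref{it:replace}. If not, insert $C'_k$ after $C_j$, using part~\eqref{it:embed}. The remaining terms indexed by $f^{-1}(k)$ come immediately before $C'_k$ and have smaller spectral radius, so we can delete them from right to left using part~\eqref{it:absorb}. When this has been done for every $k$ we are left with a subsequence of $v$, and part~\eqref{it:embed} applies.
\end{proof}

To extract an invariant, we regard a chain as a word whose letters are types. A word is \emph{reduced} if the spectral radii of its letters are nonincreasing. The \emph{reduction} of a word is obtained by deleting every letter for which some later letter has strictly larger spectral radius.

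\begin{cor}\label{cor:words}
Domination is a partial order on the nonempty reduced words. Let $R(E)$ be the set of maximal elements among the reductions of the chains in $E$. Then $X_E$ and $X_F$ are right-closing equivalent if and only if $R(E)=R(F)$. Every finite nonempty set of pairwise incomparable reduced words is $R(E)$ for some graph $E$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:closing} and its proof show that $v$ dominates $u$ if and only if $\lad{u}\lr\lad{v}$, so domination is reflexive and transitive. Suppose that reduced words $u$ and $v$ dominate each other. Their first letters then have the same spectral radius $\lambda$. The letters of spectral radius $\lambda$ in $u$ must be tight, so $f$ maps them injectively to letters of spectral radius $\lambda$ in $v$. By symmetry both words have the same number $k$ of such letters. So $f(j)=j$ for $j\leq k$, the first $k$ letters agree, and $f(j)>k$ for $j>k$. Thus the remaining parts of $u$ and $v$ are both empty or dominate each other, and induction gives $u=v$.

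A word dominates its reduction, which is a subsequence. The reduction also dominates the word, by the function which sends each letter to the first surviving letter at or after it. So by Theorem~\ref{thm:closing}, $X_E\lr X_F$ if and only if every element of $R(E)$ is dominated by an element of $R(F)$. Since both sets are antichains, this holds in both directions exactly when they are equal. For the last assertion, take a disjoint union of ladders.
\end{proof}

The corollary also classifies sofic shifts: we apply it to the graphs of any right-resolving presentations.

\section{Almost conjugacy}\label{sec:almost}

We call a code of $X_G$ onto $X_E$ \emph{almost invertible} if it is finite-to-one and, for every critical component $C$ of $E$, every doubly transitive point of $X_C$ has exactly one preimage. Such a code is invertible almost everywhere for every measure of maximal entropy on $X_E$. The shifts $X_E$ and $X_F$ are \emph{almost conjugate} if there are almost invertible codes of one $X_G$ onto both. For irreducible shifts these are the definitions in \cite[Chapter~9]{LM}.

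Let $\Omega(E)$ be the set of cyclic classes of the critical components of $E$, and let $\sigma$ be the permutation of $\Omega(E)$ which sends each class to the next class in its component. Fix a common multiple $P$ of the periods of all components of the graphs under discussion. For $a,b\in\Omega(E)$, we write $a\leq b$ if there is a path from a vertex in $a$ to a vertex in $b$ whose length is divisible by $P$. We can lengthen such a path at either end by paths inside the components. Doing so shows that the relation does not depend on $P$ or on the choice of vertices, and that it is preserved by $\sigma$.

Let $E(P)$ be the graph with vertex set $E^0$ and edge set $E^P$, so that $X_{E(P)}$ is a copy of $(X_E,\sigma^P)$. Then $(\Omega(E),\leq)$ is the partially ordered set of critical components of $E(P)$.

\begin{thm}\label{thm:almost}
Suppose that $E$ and $F$ are graphs. Then $X_E$ and $X_F$ are almost conjugate if and only if $\rho(E)=\rho(F)$ and there is an order isomorphism $\theta:\Omega(E)\to\Omega(F)$ which commutes with $\sigma$.
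\end{thm}

\begin{proof}[Proof of necessity]
It suffices to consider a homomorphism $\phi:G\to E$ which induces an almost invertible code, and to compare $G$ with $E$. We have $\rho(G)=\rho(E)$ by \eqref{eq:words}. The induced code of $X_{G(P)}$ onto $X_{E(P)}$ is finite-to-one, so by \eqref{eq:onto} it maps the shift of each critical component onto the shift of a critical component. This gives an order-preserving map $\phi_*:\Omega(G)\to\Omega(E)$ which commutes with $\sigma$.

If two classes were sent to the same class $a$ of a component $C$, then every $x\in X_C$ with $i(x_0)\in a$ would have two preimages. Some of these points are doubly transitive, so $\phi_*$ is injective. Now apply Proposition~\ref{prop:lift} to chains of one or two critical components in $E(P)$. The lifted components are critical by \eqref{eq:onto}, so $\phi_*$ is surjective and its inverse preserves order.
\end{proof}

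For the converse we match the critical components using the theorem of Adler and Marcus. We then encode the other components of each graph inside the critical components of the other graph, and join the pieces by paths which cannot be mistaken for part of the encoding.

\begin{proof}[Proof of sufficiency]
Write $\rho=\rho(E)$. The orbits of $\sigma$ in $\Omega(E)$ correspond to the critical components, so $\theta$ matches each critical component $C$ of $E$ with a critical component $C'$ of $F$ of the same period. Choose $D_C$ and homomorphisms $\phi:D_C\to C$ and $\psi:D_C\to C'$ as in Theorem~\ref{thm:classical}\eqref{it:am}. We write $[v]$ for the cyclic class of a vertex $v$. Since $D_C$ is strongly connected, there is an integer $k$ such that $[\psi(w)]=\sigma^k\theta[\phi(w)]$ for all $w\in D_C^0$. After composing the code $\psi$ with $\sigma^{-k}$ and recoding, we may assume that
\begin{equation}\label{eq:phase}
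[\psi(w)]=\theta[\phi(w)]\quad\text{for every vertex $w$ of }D:=\textstyle\bigsqcup_CD_C.
\end{equation}

\emph{The common extension.} Let $M$ be a large multiple of $P$, and let $\mathcal B$ be the set of paths of length $M$ which lie in noncritical components of $E$. Then $|\mathcal B|=o(\rho^M)$. On the other hand, if $[v]\leq[v']$ in $\Omega(F)$, then the number of paths of length $M$ from $v$ to $v'$ is at least a positive constant times $\rho^M$. So if $M$ is large enough, we can choose for each $b\in\Omega(F)$ a vertex $c_b\in b$ and distinct closed paths $\{\ell_b(\beta):\beta\in\mathcal B\}$ of length $M$ at $c_b$, which we call \emph{code words}. We can also assume that whenever $[v]\leq[v']$, some path of length $M$ from $v$ to $v'$ is not a code word.

Adjoin to $D$ a vertex $(v,b)$ for each $b\in\Omega(F)$ and each $v\in E^0$ which is not in a critical component, and put $\phi(v,b)=v$ and $\psi(v,b)=c_b$. Let $Z$ consist of these vertices and those of $D$. We add paths of length $M$ of two kinds.
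\begin{itemize}
\item For $\beta\in\mathcal B$ and $b\in\Omega(F)$, we add a block from $(i(\beta),b)$ to $(t(\beta),b)$. Its images under $\phi$ and $\psi$ are $\beta$ and $\ell_b(\beta)$.
\item For each $\beta\in E^M$ containing a transit edge, and all $z,z'\in Z$ with $\phi(z)=i(\beta)$, $\phi(z')=t(\beta)$ and $[\psi(z)]\leq[\psi(z')]$, we add a \emph{bridge} from $z$ to $z'$. Its image under $\phi$ is $\beta$, and its image under $\psi$ is a path from $\psi(z)$ to $\psi(z')$ which is not a code word.
\end{itemize}
Call the result $G_E$, and construct $G_F\supset D$ in the same way with the roles of $E$ and $F$ exchanged. Let $G$ be the union of $G_E$ and $G_F$ along $D$, with anything which lies on no bi-infinite path removed. We have homomorphisms $\phi:G\to E$ and $\psi:G\to F$. One of the two images of each bridge contains a transit edge, so no bridge lies on a closed path. Hence the components of $G$ are the $D_C$ and some block graphs, and the block graphs have spectral radius less than $\rho$. By symmetry, it suffices to prove each of the remaining assertions for one of the two maps.

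\emph{The code $\phi$ is surjective.} Take $x\in X_E$ and put $v_k:=i(x_{kM})$. For each critical component $C$, the set of $k$ with $v_k\in C^0$ is an interval. If it is nonempty, we lift the part of $x$ between the corresponding times $kM$ to $D_C$. This defines vertices $z_k$ over $v_k$ for all $k$ in some set $I\subset\ZZ$. By \eqref{eq:phase}, and because $P$ divides $M$, the class $[\psi(z_k)]$ is a nondecreasing function of $k\in I$.

For $k\notin I$ we put $z_k:=(v_k,b)$, where $b=[\psi(z_j)]$ for the largest $j\in I$ below $k$. If there is no such $j$ we use the smallest $j\in I$, and if $I$ is empty we use a fixed $b$. Then $[\psi(z_k)]$ is nondecreasing on $\ZZ$ and constant on each interval in $\ZZ\setminus I$. So each segment $x_{kM}\cdots x_{(k+1)M-1}$ which has not yet been lifted is the image of a block or a bridge from $z_k$ to $z_{k+1}$.

\emph{The code $\psi$ is finite-to-one.} It is finite-to-one on each $X_{D_C}$, and it is right-closing on each block graph. By Lemma~\ref{lem:fto}, it remains to rule out a point $y$ which crosses a bridge and has periodic image. The image under $\psi$ of a bridge of $G_F$ contains a transit edge, so such a point would lie in $G_E$. Its two tails lie in different components. These cannot both belong to $D$, because different $D_C$ are mapped into different components of $F$. So one tail lies in a block graph of $G_E$. Then $\psi(y)$ contains an infinite string of code words, immediately followed or preceded by the image of a bridge. Since $\psi(y)$ has a period divisible by $M$, the image of that bridge is a code word, which is a contradiction.

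\emph{The code $\phi$ is almost invertible.} Suppose that $C$ is critical, that $x\in X_C$ is doubly transitive, and that $\phi(y)=x$. If a tail of $y$ lay in a block graph $B$, then $X_C$ would be contained in $\phi(X_B)$, which is impossible because $\rho(B)<\rho$. So both tails lie in $D_C$, and $y\in X_{D_C}$. By the choice of $D_C$, there is only one such $y$.
\end{proof}

\section{Examples}\label{sec:exs}

In the first example we write $k$ for the graph with one vertex and $k$ loops, and also for its type.

\begin{ex}
The five shifts $\lad{2}$, $\lad{1,2}$, $\lad{2,1}$, $\lad{2}\sqcup\lad{2}$ and $\lad{2,2}$ all have entropy $\log2$.
\begin{itemize}
\item The first four have $d=1$ and are finitely equivalent. The last has $d=2$, so it is not finitely equivalent to any irreducible sofic shift.
\item The sets $R$ are $\{(2)\}$, $\{(2)\}$, $\{(2,1)\}$, $\{(2)\}$ and $\{(2,2)\}$. So right-closing equivalence detects a fixed point placed after the full $2$-shift, but not one placed before it.
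\item For the first three shifts $\Omega$ is a single point, and they are almost conjugate. For the last two, $\Omega$ consists of two incomparable points and of two comparable points, respectively.
\end{itemize}
\end{ex}

\begin{ex}
Almost conjugacy depends on more than the ordered set of components. Take two copies of a strongly connected graph of period $2$, with cyclic classes $a,\sigma a$ and $b,\sigma b$. Form $E$ by adding an edge from $a$ to $\sigma b$, and form $F$ from $E$ by adding an edge from $a$ to $b$. The two graphs have the same chains, so $X_E$ and $X_F$ are right-closing equivalent. The only strict inequalities in $\Omega(E)$ are $a<b$ and $\sigma a<\sigma b$, whereas $\Omega(F)$ also has $a<\sigma b$ and $\sigma a<b$. So the shifts are not almost conjugate.
\end{ex}

\begin{ex}\label{ex:ideal}
Let $S$ and $T$ be the graphs with vertex matrices
\[
A_S=\begin{pmatrix}3&10\\1&3\end{pmatrix}\quad\text{and}\quad A_T=\begin{pmatrix}3&5\\2&3\end{pmatrix}.
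\]
Both have spectral radius $\rho=3+\sqrt{10}$, and $\ZZ[1/\rho]=\ZZ[\sqrt{10}]$. The eigenvectors are $(\sqrt{10},1)$ and $(\sqrt{10},2)$. The ideal generated by $\sqrt{10}$ and $2$ is not principal, so $S$ and $T$ have different types. Thus $\lad{S,T}$ and $\lad{T,S}$ are almost conjugate, but neither is $\lr$ the other. For their disjoint union the set $R$ has two elements, so this union is not right-closing equivalent to any ladder.
\end{ex}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Deciding the relations}
Spectral radii of integer matrices can be compared exactly in polynomial time. So Theorem~\ref{thm:finite} gives a polynomial-time test for finite equivalence of edge shifts. Theorem~\ref{thm:almost} reduces almost conjugacy to an isomorphism problem for finite structures. Every finite partially ordered set occurs as some $\Omega(E)$ with $\rho(E)=2$ and $\sigma$ trivial, so this problem is at least as hard as isomorphism of partially ordered sets.

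Right-closing equivalence is coNP-hard, even when every component is one of the two graphs in Example~\ref{ex:ideal}. To see this, let $E$ have $n$ layers, each consisting of a copy of $S$ and a copy of $T$, with an edge from each copy to both copies in the next layer. The chains of length $n$ correspond to truth assignments for $n$ variables. Given a formula in disjunctive normal form, take for each consistent term the subgraph of $E$ spanned by the copies which that term allows, and let $F$ be the disjoint union of these subgraphs. Then $X_F\lr X_E$. A chain of length $n$ in $E$ can only be dominated by a chain in $F$ with the same sequence of types, so $X_E\lr X_F$ exactly when the formula is a tautology.

\subsection{Other versions of almost conjugacy}
For an irreducible shift of finite type, the doubly transitive points are typical both in measure and in the sense of Baire. For a reducible shift these two notions differ, and in \S\ref{sec:almost} we followed the first. One could instead ask for codes which are one-to-one on a residual set. That relation is sensitive to the wandering orbits, and we have not classified it.

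\end{document}
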